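\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}

\title{A Short Proof of the Equivalence Criterion for Module Categories
over a Group-Theoretical Fusion Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, directly from the definitions, Natale's cohomological criterion
for the equivalence of indecomposable module categories over a pointed, and
hence over a group-theoretical, fusion category. The twisting cochain in the
criterion is obtained by moving a pair of brackets three times. The argument
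is valid over any field.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A fusion
category over $k$ is \emph{group-theoretical} when it is Morita equivalent to
one of the pointed categories $\C=\C(G,\omega)$, formed by the vector spaces
graded by a finite group $G$ with associativity twisted by a
$3$-cocycle~$\omega$. A Morita equivalence induces a bijection on equivalence
classes of indecomposable module categories, so their classification is a
question about $\C$.

To a subgroup $H$ of $G$ and a cochain $\psi\in C^2(H,k^\times)$ with
\begin{gather}\label{adm}
d\psi=\omega|_{H\times H\times H}
\end{gather}
one attaches a twisted group algebra $A(H,\psi)$ in $\C$. Its left modules
form a right $\C$-module category $\M_0(H,\psi)$. Ostrik~\cite{ostrik} showed
that all indecomposable module categories arise in this way, and
Natale~\cite{natale} determined when two of them are equivalent. This note
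gives a short proof of her theorem.

\begin{Theorem}[{\cite[Theorem~1.1]{natale}}]\label{main}
For two pairs $(H,\psi)$ and $(L,\xi)$ subject to~\eqref{adm}, the following
are equivalent:
\begin{enumerate}
\item[\rm(i)] the $\C$-module categories $\M_0(H,\psi)$ and $\M_0(L,\xi)$ are
equivalent;
\item[\rm(ii)] for some $g\in G$ one has $H={}^gL$, and the $2$-cocycle
$\xi^{-1}\psi^g\Omega_g|_{L\times L}$ has trivial class in $H^2(L,k^\times)$.
\end{enumerate}
\end{Theorem}

In this statement ${}^gx=gxg^{-1}$, ${}^gL=gLg^{-1}$,
$\psi^g(x,y)=\psi({}^gx,{}^gy)$, and
\begin{gather*}
\Omega_g(x,y)=\frac{\omega(g,x,y)\,\omega({}^gx,{}^gy,g)}{\omega({}^gx,g,y)}.
\end{gather*}
The theorem has a second form, in terms of the adjoint action of $G$ on $\C$
(recalled in Section~\ref{demo}).

\begin{Theorem}[{\cite[Theorem~1.2]{natale}}]\label{main2}
Condition {\rm(i)} holds precisely when $A(H,\psi)\cong{}^gA(L,\xi)$ as
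algebras in $\C$ for some $g\in G$.
\end{Theorem}

The proof in~\cite{natale} represents an equivalence by an invertible
bimodule. It then uses the description of simple bimodules by double cosets
and projective representations \cite[Proposition~3.2]{ostrik}, a count of
Frobenius--Perron dimensions, and two cochain computations which identify the
cocycle of the projective representation up to coboundaries. The converse is
obtained by twisting module categories by the adjoint action. Mej\'{\i}a
Casta\~no and Mombelli~\cite{mm} solve the more general problem for graded
tensor categories, by means of induced module categories and relative tensor
products. One can also describe $\C$-module categories by $G$-sets and
function-valued cochains, and pass to subgroups by Shapiro's lemma;
see~\cite{gp,lischka}.

Our proof needs none of these tools, nor the reconstruction of a module
category from an internal Hom~\cite{ostrik-weak}. The point is that an
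equivalence sends the regular $A(L,\xi)$-module to a bimodule which is simple
already as a \emph{left} module. Its nonzero homogeneous components are
therefore lines. So if $v$ has degree $g$, the right action of $x$ on $v$ is a
multiple $f(x)$ of the left action of ${}^gx$, and associativity gives
\begin{gather}\label{key}
\xi(x,y)\,f(xy)=\psi^g(x,y)\,\Omega_g(x,y)\,f(x)f(y),\qquad x,y\in L,
\end{gather}
which is the triviality required in~(ii). Conversely, a solution
of~\eqref{key} makes the shift of degrees by $g$ into an equivalence.

The general devices we use are known. Evaluating a module functor on the
regular module is the easy step of the Eilenberg--Watts theorem (compare
\cite[Section~7.11]{egno}), and it produces the bimodule studied
in~\cite{natale}. Computing with elements of algebras in $\C$ goes back to
Albuquerque and Majid~\cite{am}. Lemma~\ref{shift} is the familiar fact that
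conjugate algebras are Morita equivalent (see, for instance,
\cite[Section~3.6.2]{kaidi}), phrased through a morphism of monads as
in~\cite{street}; its role is played in~\cite{natale} by Lemmas~3.1 and~3.2.
We include all the verifications, and the only theorem we invoke is Mac~Lane's
coherence theorem. Theorems~\ref{main} and~\ref{main2} are proved in
Section~\ref{demo}.

\section{Preliminaries and notation}

\subsection{}
The coherence theorem \cite[Section~2.9]{egno} says that, in a monoidal
category $\C$, all isomorphisms between two bracketings of a tensor product
that are built from associativity and unit constraints coincide. We
accordingly omit these constraints from identities between \emph{morphisms};
we always keep them when computing with \emph{elements}. Tensor products of
objects and morphisms are denoted by juxtaposition, an object stands for its
identity morphism, and $\circ$ denotes composition. For example,
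$\lambda\circ cN$ means $\lambda\circ(c\otimes\id_N)$.

Let $A$ be an algebra in $\C$, with product $m_A$ and unit $u_A$. The category
${}_A\C$ of left $A$-modules is a right $\C$-module category: an object $Y$
sends the module $(M,\lambda\colon AM\to M)$ to $(MY,\lambda Y)$. An
\emph{equivalence of $\C$-module categories} ${}_B\C\to{}_A\C$ is an
equivalence of categories $F$ together with natural isomorphisms of
$A$-modules $\sigma_{M,Y}\colon F(M)Y\to F(MY)$ such that
\begin{gather}\label{modfun}
\sigma_{MY,Z}\circ\sigma_{M,Y}Z=\sigma_{M,YZ},\qquad \sigma_{M,\1}=\id.
\end{gather}
A quasi-inverse of $F$ inherits such a structure.

\subsection{}
Cochains are normalized and take values in $k^\times$. The objects of
$\C(G,\omega)$ are the finite-dimensional $G$-graded vector spaces and, as
in~\cite{natale}, the associativity constraint is
\begin{gather*}
a\big((p\otimes q)\otimes s\big)=\omega(x,y,z)^{-1}\,p\otimes(q\otimes s)
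\end{gather*}
for $p$, $q$, $s$ homogeneous of degrees $x$, $y$, $z$. Each associativity
axiom for an algebra, a module or a bimodule in $\C(G,\omega)$ therefore reads
\begin{gather}\label{rule}
p(qs)=\omega(x,y,z)\,(pq)s.
\end{gather}
The algebra $A(H,\psi)$ has a basis $(e_h)_{h\in H}$, with $e_h$ of degree $h$
and $e_he_{h'}=\psi(h,h')e_{hh'}$. In any left or right module \emph{each
$e_h$ acts injectively}: by~\eqref{rule}, acting by $e_h$ and then by
$e_{h^{-1}}$ multiplies a homogeneous vector by a nonzero scalar.

\section{Equivalences of module categories over $\C(G,\omega)$}

From now on $\C=\C(G,\omega)$, $A=A(H,\psi)$ and $B=A(L,\xi)$, so that
$\M_0(H,\psi)={}_A\C$ and $\M_0(L,\xi)={}_B\C$.

\subsection{}
We first record two formal facts, one for each implication. They hold for any
two algebras in a monoidal category.

\begin{Lemma}\label{bimod}
If $F\colon{}_B\C\to{}_A\C$ is an equivalence of $\C$-module categories, then
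the left $A$-module $P=F(B)$ is an $(A,B)$-bimodule.
\end{Lemma}

\begin{proof}
The product $m=m_B$ is a morphism in ${}_B\C$, so
$r=F(m)\circ\sigma_{B,B}\colon PB\to P$ is $A$-linear. It is a right action,
since naturality of $\sigma$ and~\eqref{modfun} give
\begin{gather*}
r\circ rB=F(m\circ mB)\circ\sigma_{B,BB}
=F(m\circ Bm)\circ\sigma_{B,BB}=r\circ Pm
\end{gather*}
and $r\circ Pu_B=F(m\circ Bu_B)=\id$.
\end{proof}

\begin{Lemma}\label{shift}
Let $X$ be an invertible object and $c\colon XB\to AX$ an isomorphism such that
\begin{gather}\label{inter}
c\circ Xm_B=m_AX\circ Ac\circ cB,\qquad c\circ Xu_B=u_AX.
\end{gather}
Then $N\mapsto XN$ is an equivalence of $\C$-module categories
${}_B\C\to{}_A\C$.
\end{Lemma}

\begin{proof}
The functor $N\mapsto XN$ is an autoequivalence of the category $\C$, and $c$
is invertible. Hence, for every object $N$, the equation
\begin{gather*}
\lambda\circ cN=X\rho
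\end{gather*}
defines a bijection between morphisms $\rho\colon BN\to N$ and morphisms
$\lambda\colon AXN\to XN$. Write $c_2$ for the isomorphism $Ac\circ cB$. Then
\begin{align*}
\lambda\circ A\lambda\circ c_2N
 &=\lambda\circ AX\rho\circ cBN=\lambda\circ cN\circ XB\rho
  =X(\rho\circ B\rho),\\
\lambda\circ m_AXN\circ c_2N
 &=\lambda\circ cN\circ Xm_BN=X(\rho\circ m_BN),\\
\lambda\circ u_AXN
 &=\lambda\circ cN\circ Xu_BN=X(\rho\circ u_BN).
\end{align*}
So $\lambda$ is an action if and only if $\rho$ is. Likewise, a morphism
$t\colon N\to N'$ in $\C$ is $B$-linear if and only if $Xt$ is $A$-linear,
because $Xt\circ\lambda\circ cN=X(t\circ\rho)$ and
$\lambda'\circ AXt\circ cN=X(\rho'\circ Bt)$. Every object of $\C$ is
isomorphic to some $XN$, so we get an equivalence ${}_B\C\to{}_A\C$. Finally,
the bijection takes $\rho Y$ to $\lambda Y$. Thus the constraint
$\sigma_{N,Y}=a\colon(XN)Y\to X(NY)$ is $A$-linear, and it
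satisfies~\eqref{modfun} by coherence.
\end{proof}

\subsection{}\label{demo}
We turn to the two theorems. By the definition of a coboundary, condition~(ii)
says that there are $g\in G$ with $H={}^gL$ and a function
$f\colon L\to k^\times$ satisfying~\eqref{key}.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (ii). Let $F\colon{}_B\C\to{}_A\C$ be an equivalence of
module categories. The left module $B$ is simple, since a nonzero graded
submodule contains some $e_x$, and hence $e_1$. Therefore the bimodule
$P=F(B)$ of Lemma~\ref{bimod} is simple as a left $A$-module. Pick a
homogeneous vector $v\neq0$ in $P$, and let $g$ be its degree. The vectors
$e_hv$, $h\in H$, are nonzero, have distinct degrees $hg$, and span a graded
submodule. So they form a basis of $P$.

For $x\in L$, the vector $ve_x$ is nonzero of degree $gx=({}^gx)g$. It follows
that ${}^gx\in H$ and
\begin{gather*}
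ve_x=f(x)\,e_{{}^gx}v\qquad\text{for some } f(x)\in k^\times.
\end{gather*}
In particular ${}^gL\subseteq H$. The same argument for a quasi-inverse of $F$
gives $|H|\leq|L|$, so $H={}^gL$. Now apply~\eqref{rule} three times:
\begin{align*}
v(e_xe_y)
&=\omega(g,x,y)\,f(x)\,(e_{{}^gx}v)e_y\\
&=\frac{\omega(g,x,y)}{\omega({}^gx,g,y)}\,f(x)f(y)\,e_{{}^gx}(e_{{}^gy}v)\\
&=\Omega_g(x,y)\,f(x)f(y)\,(e_{{}^gx}e_{{}^gy})v.
\end{align*}
Comparing the coefficients of $e_{{}^g(xy)}v$ at the two ends
gives~\eqref{key}.

(ii) $\Rightarrow$ (i). Given $g$ and $f$, let $X=kv$ be a line of degree $g$,
which is an invertible object of~$\C$. Since $H={}^gL$, the formula
\begin{gather*}
c(v\otimes e_x)=f(x)\,e_{{}^gx}\otimes v,\qquad x\in L,
\end{gather*}
defines an isomorphism $c\colon XB\to AX$ in $\C$. By Lemma~\ref{shift} it
suffices to check~\eqref{inter}. The second equation holds because \eqref{key}
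forces $f(1)=1$. Both sides of the first send $v\otimes(e_x\otimes e_y)$ to a
multiple of $e_{{}^g(xy)}\otimes v$. On the left the coefficient is
$\xi(x,y)f(xy)$. The right side, with its brackets restored, is
\begin{gather*}
X(BB)\xrightarrow{a^{-1}}(XB)B\xrightarrow{cB}(AX)B\xrightarrow{a}A(XB)
\xrightarrow{Ac}A(AX)\xrightarrow{a^{-1}}(AA)X\xrightarrow{m_AX}AX,
\end{gather*}
and the six arrows contribute, in order,
\begin{gather*}
\omega(g,x,y),\quad f(x),\quad \omega({}^gx,g,y)^{-1},\quad f(y),\quad
\omega({}^gx,{}^gy,g),\quad \psi^g(x,y).
\end{gather*}
So the first equation is exactly~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The adjoint action of $g$ moves degree $x$ to degree ${}^gx$, and its monoidal
structure ${}^gU\otimes{}^gV\to{}^g(U\otimes V)$ is multiplication by
$\Omega_g(x,y)^{-1}$ on $U_x\otimes V_y$. Thus ${}^gB$ has a basis
$(e_x)_{x\in L}$, with $e_x$ of degree ${}^gx$ and structure constants
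$\xi\Omega_g^{-1}$. An isomorphism of objects ${}^gB\to A$ exists exactly when
$H={}^gL$, and it then has the form $e_x\mapsto f(x)e_{{}^gx}$. It is an
algebra map if and only if $f$ satisfies~\eqref{key}. Now apply
Theorem~\ref{main}.
\end{proof}

\begin{Remark}
The proofs use no hypothesis on the field $k$, and they use the finiteness of
$H$ and $L$ but not that of $G$. Both theorems thus hold for finite subgroups
of an arbitrary group, over an arbitrary field.
\end{Remark}

\begin{Remark}
We did not need to know beforehand that $\xi^{-1}\psi^g\Omega_g$ is a cocycle
on $L$ whenever $H={}^gL$. This follows from~\eqref{adm} and the standard
identity $d\Omega_g(x,y,z)=\omega(x,y,z)/\omega({}^gx,{}^gy,{}^gz)$, which is
the expanded form of
\begin{gather*}
\frac{d\omega(g,x,y,z)\;d\omega({}^gx,{}^gy,g,z)}
{d\omega({}^gx,g,y,z)\;d\omega({}^gx,{}^gy,{}^gz,g)}=1.
\end{gather*}
\end{Remark}

\begin{Example}
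Natale showed, using the Kac--Paljutkin Hopf algebra, that $\Omega_g$ cannot
be dropped from the criterion \cite[Example~3.6]{natale}. The same effect is
visible for the well-known cocycle $\omega(x,y,z)=(-1)^{x_1y_2z_3}$ on
$G=\mathbb Z_2^3$. Let $L=\{x\colon x_1=0\}$ and $g=(1,0,0)$. Then $\omega$
restricts to $1$ on $L$, and $\Omega_g$ restricts to $\xi(x,y)=(-1)^{x_2y_3}$.
This cocycle is not symmetric, so it is not a coboundary. Nevertheless
\eqref{key} holds with $\psi=1$ and $f=1$, and the shift of degrees by $g$ is
an equivalence $\M_0(L,\xi)\to\M_0(L,1)$.
\end{Example}

\end{document}
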